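\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}

\newcommand{\duk}{\noindent {\bf Proof. }}
\newcommand{\kduk}{\hfill $\Box$\bigskip}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gex}{\mathrm{gex}}

\newtheorem{veta}{Theorem}[section]
\newtheorem{lema}[veta]{Lemma}
\newtheorem{dusl}[veta]{Corollary}
\newtheorem{defi}[veta]{Definition}
\newtheorem{prob}[veta]{Problem}

\begin{document}

\title{Ordered hypergraphs avoiding a graph: applications of clique counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klazar proved that a simple ordered hypergraph on $n$ vertices avoiding F\"uredi's path
$(\{1,3\},\{1,5\},\{2,3\},\{2,4\})$ has $O(n(\log n)^2(\log\log n)^3)$ edges and incidences. We give a short
self-contained proof of the sharp bound $\Theta(n\log n)$. A greedy selection, in the manner of Gerbner and
Palmer, reduces the problem to counting cliques in a graph that avoids the path, and in such a graph each edge
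begins at most four cliques. The same selection gives stronger forms of Klazar's general reduction from
hypergraphs to graphs and of his bounds for star forests.
\end{abstract}

\section{Introduction and motivation}

We begin with the problem that is our main concern. Take a family $H$ of distinct nonempty subsets of
$[n]=\{1,2,\dots,n\}$. Suppose that one cannot find numbers $a<b<c<d<z$ and four different members of $H$
that include, respectively, the pairs $\{a,c\}$, $\{a,z\}$, $\{b,c\}$, and $\{b,d\}$. We then say that $H$ avoids
the ordered path
\begin{equation}\label{G1}
G_1=(\{1,3\},\{1,5\},\{2,3\},\{2,4\}).
\end{equation}
How large can $|H|$ and $\sum_{E\in H}|E|$ be? The two maxima are denoted by $\ex_e(G_1,n)$ and
$\ex_i(G_1,n)$.

If all members of $H$ are pairs, the answer has order $n\log n$. This was shown, in the language of 0-1
matrices, by F\"uredi \cite{fure90} and by Bienstock and Gy\H{o}ri \cite{bien_gyor}; see also F\"uredi and
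Hajnal \cite{fure_hajn} and Tardos \cite{tard}. For sets of arbitrary cardinalities, Klazar
\cite[Theorem 3.3]{klaz04} proved that
\begin{equation}\label{old}
n\log n\ll\ex_e(G_1,n)\le\ex_i(G_1,n)\ll n(\log n)^2(\log\log n)^3
\end{equation}
and asked for the true asymptotics. Here $f\ll g$ means $f=O(g)$.

His proof has four stages. It derives a recursive inequality for $\ex_e(F,n)$ that involves
{\em blow-ups\/} of $F$, which are graphs containing a rainbow copy of $F$ in every edge coloring with small
color classes. It extends F\"uredi's bound to a family of blow-ups of $G_1$. It applies the recursion four
times. Finally, it compares $\ex_i$ with $\ex_e$. Klazar and Marcus \cite{klaz_marc} later used the same machinery
to obtain linear bounds for the matchings that encode permutations. Other proofs for those patterns are due to
Balogh, Bollob\'as and Morris \cite{bbm} and to Zhang \cite{zhan}. We know of no later improvement or
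simplification of (\ref{old}).

Our proof needs neither blow-ups nor recursion. One greedy pass through $H$ produces a graph $G$ that avoids
$G_1$ itself, and the members of $H$ that contribute no edge to $G$ are cliques of $G$. The cliques are few,
because at most four of them have the same two smallest vertices. This gives
\begin{equation}\label{new}
n\log n\ll\ex_e(G_1,n)\le\ex_i(G_1,n)\le 42n\log_2n+64n.
\end{equation}

The greedy pass is not new. Gerbner and Palmer \cite{gerb_palm} used it to bound unordered uniform
Berge-$F$-free hypergraphs by the numbers of edges and cliques in $F$-free graphs; see also \cite{gmp}.
We combine it with the cutting of long edges from \cite[Theorem 2.3]{klaz04}. Our clique count rests on the
familiar principle that the neighborhood of a vertex avoids a smaller pattern. Gishboliner, Kravtsov and Li
\cite{gkl} apply this principle to a similar ordered path in a Ramsey problem. What we contribute is the
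observation that these simple tools suffice for (\ref{old}) and remove its gap.

The greedy pass is Lemma~\ref{greedy}, and (\ref{new}) is Theorem~\ref{main}. The proof, which includes both
bounds for graphs, is contained in Sections 2 and 3 and quotes no other result. Section 4 is not needed for it.
There we treat the other two results announced in the abstract of \cite{klaz04}: Theorem~\ref{general}
strengthens the recursive inequality, and Theorem~\ref{stars} strengthens the bounds for star forests.
We close with two problems.

\section{Definitions and bounding hypergraphs by cliques}

We use the notation of \cite{klaz04}. A {\em hypergraph\/} $H$ is a finite list of finite nonempty subsets of
$\N=\{1,2,\dots\}$, its {\em edges\/}, and $\bigcup H$ is its set of {\em vertices\/}. It is {\em simple\/} if
no edge is repeated, and it is a {\em graph\/} if all edges have two elements. Its {\em size\/} $e(H)$ is the
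number of edges and its {\em weight\/} is $i(H)=\sum_{E\in H}|E|$. We abbreviate a pair $\{a,b\}$ with $a<b$
to $ab$. Two sets are {\em separated\/} if all elements of one are smaller than all elements of the other.
A {\em clique\/} of a graph $G$ is a nonempty set all of whose two-element subsets are edges of $G$. In
particular, every singleton is a clique.

\begin{defi}
A hypergraph $H$ {\em contains\/} a hypergraph $F$ if there is an increasing injection
$\varphi:\bigcup F\to\bigcup H$ for which the sets $\varphi(E)$, $E\in F$, can be assigned to distinct edges
of $H$ that include them. Otherwise $H$ is $F$-{\em free\/}. We write $\ex_e(F,n)$ and $\ex_i(F,n)$ for the
largest size and the largest weight of a simple $F$-free hypergraph with at most $n$ vertices, and
$\gex(F,n)$ for the largest size of a simple $F$-free graph with at most $n$ vertices.
\end{defi}

These three functions are nondecreasing in $n$, and
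$$
\gex(F,n)\le\ex_e(F,n)\le\ex_i(F,n).
$$
In estimating them we may assume that all vertices lie in $[n]$.

\begin{lema}\label{greedy}
Let $F$ be a simple graph with $p\ge2$ vertices and let $H$ be an $F$-free hypergraph. There is a simple $F$-free
graph $G$ with $\bigcup G\subset\bigcup H$ such that the list $H_0$ of those edges of $H$ that are not cliques
of $G$ satisfies
$$
e(H_0)\le e(G).
$$
If no two edges of $F$ are separated, we can also ensure that
$$
i(H_0)\le(2p-1)\,e(G).
$$
\end{lema}
\duk
Suppose first that no two edges of $F$ are separated. Cut each edge of $H$ with at least $p$ vertices into
mutually separated {\em pieces\/}, each with at least $p$ and at most $2p-1$ vertices. Each smaller edge is a
single piece. Pieces of different edges count as different, even if they are equal as sets.

Start with the empty graph $G$ and visit the pieces one by one. If the current piece includes a pair that is
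not yet in $G$, add one such pair to $G$ and call the piece {\em active\/}. At the end there are $e(G)$ active
pieces, and every inactive piece is a clique of $G$.

The graph $G$ is $F$-free. Indeed, the edges of a copy of $F$ in $G$ would come from different pieces. As no two
of these edges are separated, the pieces would belong to different edges of $H$, and $H$ would contain $F$.

It follows that every clique of $G$ has fewer than $p$ vertices. So an inactive piece is a whole edge of $H$, and
this edge is not in $H_0$. Hence all pieces of the edges in $H_0$ are active, which gives both inequalities.

If $F$ has two separated edges, do the same with every edge of $H$ as a single piece. Again $G$ is $F$-free and
every edge in $H_0$ is active.
\kduk

\section{Hypergraphs avoiding F\"uredi's path}

For a vertex $a$ of a graph $G$, let $z(a)$ be the largest neighbor of $a$. Both upper bounds below come from
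one restatement of (\ref{G1}). If $G$ is $G_1$-free, then
\begin{equation}\label{forb}
\mbox{there are no $a<b<c<d<z(a)$ with $ac,bc,bd\in G$.}
\end{equation}

\begin{lema}\label{cliques}
In a simple $G_1$-free graph $G$, the cliques with at least two vertices have total weight at most $12e(G)$.
\end{lema}
\duk
Fix an edge $ab$. By (\ref{forb}), the vertices $a$ and $b$ have at most one common neighbor $c$ with
$b<c<z(a)$. A clique whose two smallest vertices are $a$ and $b$ can have no further vertex other than $c$
and $z(a)$. So there are at most four such cliques, of total weight at most $2+3+3+4=12$. Now sum over all
edges $ab$.
\kduk

The next lemma is the known graph case, which we prove for completeness. The upper bound is a version of
F\"uredi's dyadic argument \cite{fure90}. The lower bound uses a standard construction with powers of two;
compare \cite{fure_hajn,tard}.

\begin{lema}\label{graphs}
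For all $n,m\in\N$,
$$
\gex(G_1,n)\le 2n\log_2n+3n\quad\mbox{and}\quad\gex(G_1,2m)\ge m\log_2m-2m.
$$
\end{lema}
\duk
Let $G$ be a simple $G_1$-free graph with vertices in $[n]$. At most $n$ edges $bc$ have $c=z(b)$. To every other
edge $bc$ we give the {\em level\/} $\lfloor\log_2(z(b)-c)\rfloor$. There are at most $1+\log_2n$ levels.
Suppose that edges $ac$, $bc$, and $bd$ with $a<b$ and $c<d$ all have level $k$. Then
$$
d-c=(z(b)-c)-(z(b)-d)<2^{k+1}-2^k\le z(a)-c,
$$
contrary to (\ref{forb}). So, within its level, each edge $bc$ has the smallest left end among the edges with
right end $c$, or the largest right end among the edges with left end $b$. Each level therefore has at most
$2n$ edges, and $e(G)\le n+2n(1+\log_2n)$.

For the lower bound, let $i,j\in[m]$ and join $i$ to $m+j$ whenever $i-j\in\{1,2,4,\dots\}$. The number of
edges is
$$
\sum_{0\le k\le\log_2m}(m-2^k)\ge m\log_2m-2m.
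$$
A copy of $G_1$ would have vertices $a<b<m+c<m+d<m+z$ with $a,b,c,d,z\in[m]$. The numbers $a-c$ and $b-d$ are
powers of two smaller than the power of two $b-c$, so their sum is at most $b-c$. This says that $a\le d$. But
the edge $\{a,m+z\}$ gives $z<a$. Hence $z<d$, a contradiction.
\kduk

\begin{veta}\label{main}
For every $n\in\N$,
$$
\gex(G_1,n)\le\ex_e(G_1,n)\le\ex_i(G_1,n)\le 21\,\gex(G_1,n)+n\le 42n\log_2n+64n.
$$
Both $\ex_e(G_1,n)$ and $\ex_i(G_1,n)$ have order of magnitude $n\log n$.
\end{veta}
\duk
Let $H$ be a simple $G_1$-free hypergraph with vertices in $[n]$. The graph $G_1$ has five vertices and no two
separated edges. Take $G$ and $H_0$ from Lemma~\ref{greedy}. The remaining edges of $H$ are distinct cliques
of $G$, and at most $n$ of them are singletons. By Lemma~\ref{cliques},
$$
i(H)\le i(H_0)+12e(G)+n\le 21e(G)+n\le21\,\gex(G_1,n)+n.
$$
The rest follows from Lemma~\ref{graphs}, with $m=\lfloor n/2\rfloor$ for the lower bound.
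\kduk

\section{Arbitrary graphs and star forests}

For a general forbidden graph we count the cliques by removing vertices of small degree. Such vertices are also
used in the proof of \cite[Theorem 3.1]{klaz04}, but there they are found in a graph that is only known to avoid
blow-ups of $F$.

\begin{veta}\label{general}
Let $F$ be a simple graph with $p$ vertices and $q>1$ edges. Let $f:\N\to\N$ be nondecreasing, with
$\gex(F,n)\le nf(n)$ for all $n$. Then, for all $n$,
\begin{equation}\label{rec}
\ex_e(F,n)\le\gex(F,n)+n\cdot\ex_e(F,2f(n)+1).
\end{equation}
If no two edges of $F$ are separated, then also $\ex_i(F,n)\le(3p-2)\,\ex_e(F,n)$.
\end{veta}
\duk
Let $H$ be simple and $F$-free with vertices in $[n]$, and take $G$ and $H_0$ from Lemma~\ref{greedy}. Any $m$
elements of $[n]$ span at most $mf(n)$ edges of $G$. So we can remove the elements of $[n]$ one at a time in such
a way that each $v$ has at most $2f(n)$ neighbors left when it is removed. Let $X_v$ consist of $v$ and these
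neighbors. A clique lies in $X_v$, where $v$ is the first of its vertices to be removed. The edges of $H$ lying
in one set $X_v$ form a simple $F$-free hypergraph with at most $2f(n)+1$ vertices. Together with
$e(H_0)\le e(G)$ this gives (\ref{rec}).

Cliques of $G$ have fewer than $p$ vertices. So, if no two edges of $F$ are separated,
$i(H)\le(2p-1)e(G)+(p-1)e(H)\le(3p-2)\,\ex_e(F,n)$.
\kduk

Klazar's Theorem 3.1 states that, for $n\ge3$,
\begin{equation}\label{oldrec}
\ex_e(F,n)<q\cdot\gex(F,n)\cdot\ex_e(F,2f(n)+1),
\end{equation}
provided that simple graphs on at most $n$ vertices avoiding a given family of blow-ups of $F$ have fewer than
$nf(n)$ edges, for all $n$. This follows from (\ref{rec}). Every blow-up contains $F$, so his hypothesis implies ours. Put
$g=\gex(F,n)$ and $x=\ex_e(F,2f(n)+1)$. One of the two spanning stars on $[n]$ with centers $1$ and $n$ is
$F$-free, so $g\ge n-1\ge2$. Three singleton edges show that $x\ge3$. Hence $g+nx\le g+x+gx<2gx\le qgx$.

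If no edges are cut, the proof of (\ref{rec}) does not use the ordering. Since unordered forests have linear
Tur\'an numbers, we may take $f$ constant for them. This recovers the linear bound on the size of unordered
hypergraphs avoiding a forest \cite[Theorem 3.5]{klaz04}.

\begin{dusl}\label{slow}
Let $F$ and $f$ be as in Theorem~\ref{general}, and suppose that $f(n)\ll n^{\varepsilon}$ for every
$\varepsilon>0$. Then, for every $\varepsilon>0$,
$$
\ex_e(F,n)\le\ex_i(F,n)\ll n\cdot f(n)^{1+\varepsilon}.
$$
\end{dusl}
\duk
No two edges of $F$ are separated, for otherwise the complete bipartite graph between the two halves of $[n]$
would be $F$-free. So it suffices to bound $\ex_e(F,n)$. There are at most $n^{p-1}$ nonempty subsets of $[n]$
with fewer than $p$ elements, and $p\ge3$, so Lemma~\ref{greedy} gives $\ex_e(F,n)\ll n^{p-1}$. Inserting this in
(\ref{rec}) gives $\ex_e(F,n)\ll nf(n)^{p-1}\ll n^{1+\varepsilon}$. Inserting the last bound in (\ref{rec})
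gives the claim.
\kduk

A {\em star forest\/} is a graph whose components are stars and in which all centers are smaller than all
leaves. For these we need, as does \cite{klaz04}, one result on generalized Davenport--Schinzel sequences.
Call a sequence $k$-{\em sparse\/} if any two equal terms are at distance at least $k$. Let $\alpha(n)$ be the
inverse Ackermann function and put
$$
\beta(k,l,n)=k2^{kl-3}(10k)^{2\alpha(n)^{kl-4}+8\alpha(n)^{kl-5}}.
$$
The bound of \cite{klaz92}, in the form given in \cite[Section 1]{klaz04}, says that for $k\ge2$ and $l\ge3$
every $k$-sparse sequence over $[n]$ of length greater than $n\beta(k,l,n)$ has a subsequence
$(a_1a_2\dots a_k)^l$ with distinct symbols $a_1,\dots,a_k$.

\begin{veta}\label{stars}
Let $F$ be a star forest with $r>1$ components and $q$ edges, and let $\varepsilon>0$. Then
\begin{enumerate}
\item $\gex(F,n)<(r-1)n+n\cdot\beta(r,2q,n)$;
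\item $\ex_e(F,n)\le\ex_i(F,n)\ll n\cdot\beta(r,2q,n)^{1+\varepsilon}$.
\end{enumerate}
\end{veta}
\duk
1. This part and its proof are Klazar's \cite[Theorem 4.2]{klaz04}. Let $G$ be a simple $F$-free graph with
vertices in $[n]$. Let $I_j$ list the neighbors of $j$ that are smaller than $j$. Read $I_1I_2\dots I_n$ from
the left, discarding each term that equals one of the last $r-1$ terms kept. The terms of $I_j$ are distinct,
so at most $r-1$ of them are discarded, and $I_1$ is empty. We obtain an $r$-sparse sequence $w$ of length greater
than $e(G)-(r-1)n$.

Suppose that $w$ has a subsequence $(a_1\dots a_r)^{2q}$, and let $x_1<\dots<x_r$ be its symbols in increasing
order. For $s=1,\dots,q$, if the $s$-th leaf of $F$ is joined to the $k$-th center, choose the occurrence of $x_k$
in the $2s$-th repetition of $a_1\dots a_r$. Let it lie in $I_{j_s}$. The symbol $x_k$ occurs again before the next
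chosen term, so $j_1<\dots<j_q$. The symbol $x_r$ occurs before the first chosen term, so $x_r<j_1$. Then
$x_1,\dots,x_r,j_1,\dots,j_q$ carry a copy of $F$ in $G$, which is impossible. Hence $w$ has length at most
$n\beta(r,2q,n)$.

2. Apply Corollary~\ref{slow} with $f(n)=r-1+\beta(r,2q,n)$.
\kduk

\noindent
The bound in \cite{klaz04} corresponding to part 2 is $n\cdot\beta(r,2tq,n)^3$, where $t=(q+r-1)(q-1)+1$.

\section{Concluding remarks}

Theorem~\ref{main} answers Klazar's question on $\ex_e(G_1,n)$ up to a constant factor. We have not tried to
optimize the constants.

\begin{prob}
Do $\ex_e(G_1,n)/(n\log n)$ and $\ex_i(G_1,n)/(n\log n)$ converge, and if so, to what limits?
\end{prob}

Following \cite{klaz04}, call a forest {\em orderly bipartite\/} if its vertices split into two separated sets
and every edge joins the two sets. For $G_1$ the passage from graphs to hypergraphs costs only a constant factor.
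By Theorem~\ref{general}, the same is true whenever $F$ has at least two edges and $\gex(F,n)\ll n$. For other
orderly bipartite forests, Corollary~\ref{slow} leaves a small gap.

\begin{prob}
Is $\ex_e(F,n)\ll\gex(F,n)$ for every orderly bipartite forest $F$ with at least two edges?
\end{prob}

\noindent
By Lemma~\ref{greedy}, it would be enough to show that a simple $F$-free graph with vertices in $[n]$ has
$O(\gex(F,n))$ cliques in $[n]$.

\end{document}
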